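\documentclass[aps,12pt,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\stat}{stat}

\begin{document}

\title{Rainbow Glasma Diagrams to All Orders, and Real Flow Coefficients
at High Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected glasma diagrams give a positive four-particle azimuthal cumulant,
whereas the cumulant measured in high-multiplicity p-Pb collisions is negative.
The calculation is inclusive, however, and the measurement is made at fixed
multiplicity. We obtain the rainbow $n$-gluon correlation function for every
$n$, with full momentum and rapidity dependence, and correct the published
formula for $n\ge5$. We then sum these functions and derive the azimuthal
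cumulants of all orders at fixed multiplicity for a large, uniform overlap
area. For generic gluon distributions that vanish at zero transverse momentum,
each of the flow coefficients $v_2\{4\},v_2\{6\},v_2\{8\},\ldots$ becomes real
at sufficiently high multiplicity, and we find its asymptotic value. We show in
an explicit model that $c_2\{4\}$ changes sign as the multiplicity grows.
Finally, we solve the crossover to the limit where all flow coefficients are
equal, and show that $v_2\{4\}$ and $v_2\{6\}$ are real throughout it.
\end{abstract}

\maketitle

\section{Introduction}

Multiparticle azimuthal cumulants are among the main evidence for collectivity
in small systems. In high-multiplicity p-Pb collisions the cumulant $c_2\{4\}$
is negative \cite{CMS13}, and the flow coefficients $v_2\{4\}$, $v_2\{6\}$ and
$v_2\{8\}$ are real and nearly equal \cite{CMS15}. Their ratios agree with those
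expected from a hydrodynamic response to a fluctuating eccentricity \cite{YO}.

In saturation physics, azimuthal correlations are calculated from glasma
diagrams \cite{DGMV,DGLV}, of which the rainbow diagrams are the leading ones.
Gelis, Lappi and McLerran counted these diagrams at all orders and obtained the
negative binomial multiplicity distribution \cite{GLM}. \"Oz\"onder calculated
the three- and four-gluon correlation functions with full momentum and rapidity
dependence \cite{Oz14}, and proposed a formula for $n$ gluons based on
superdiagrams \cite{Oz16}. Reference~\cite{Oz17} revised that formula, wrote
out the five- and six-gluon functions, and checked their numbers of terms with
a modified cumulant expansion. It left the calculation of $v_2\{6\}$ open.

Such a calculation meets a known obstacle. Skokov showed, for partons
scattering off a Gaussian target, that connected diagrams give positive
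cumulants at every order, so that $v_2\{4\}$ and $v_2\{8\}$ are complex. He
argued that the same holds for glasma diagrams \cite{Skokov}. A negative
$c_2\{4\}$ has been obtained from anisotropic color domains \cite{DMS}, from
multiple scattering \cite{DMV}, from interference among a finite number of
sources \cite{Blok}, and from inclusive four-gluon production on a dense target
\cite{AAA}.

These calculations do not select events by the number of produced gluons, as
the experiments do. Such a selection involves the correlation functions of all
orders. Multiplicity bias has been studied for the gluon distribution and for
the tail of the multiplicity distribution \cite{DKS,KS}, and numerically for
$v_2$ \cite{MSTV}. Reference~\cite{AAKLS} noted that the projection on a
multiplicity class had not been constructed, and calculated instead the
correlation of $v_2^2$ with the multiplicity.

Here we carry out this projection for the rainbow diagrams and find that it
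removes the obstacle. We use the approximations of Ref.~\cite{Oz17} throughout:
classical gluon production, Gaussian color sources, a uniform overlap area
$S_\perp$, and connected diagrams of the rainbow type only.

We first derive the $n$-gluon correlation function and compare it with the
superdiagram formula. Next we derive the cumulant expansion at fixed
multiplicity and solve it to all orders at high multiplicity. We then exhibit
the sign change of $c_2\{4\}$, and follow the flow coefficients up to the limit
where they coincide.

\section{The $n$-Gluon Correlation Function as a Sum over Cycles}

Boldface momenta are transverse, $\int_{\bk}=\int d^2\bk/(2\pi)^2$, and
$D=N_c^2-1$. We use the rules of Ref.~\cite{Oz14}. For given color sources
$\rho_{1,2}$, the gluon spectrum is
\begin{equation}
\frac{dN}{d^2\bp\,dy}=-\frac{g^6f^{abc}f^{ade}}{2(2\pi)^3}\int_{\bk,\bk'}
\frac{L^\mu(\bp,\bk)L_\mu(\bp,\bk')\,
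\rho_1^b(\bk)\rho_2^c(\bp-\bk)\rho_1^{*d}(\bk')\rho_2^{*e}(\bp-\bk')}
{\bk^2(\bp-\bk)^2\,\bk'^2(\bp-\bk')^2},
\label{spectrum}
\end{equation}
where the Lipatov vertex obeys $L^2(\bp,\bk)=-4\bk^2(\bp-\bk)^2/\bp^2$. The
rescaled sources $\psi_A=g\sqrt{\pi D}\,\rho_A/|\bk|$, with $A=1,2$, are
independent Gaussian fields. They satisfy $\psi_A^*(\bk)=\psi_A(-\bk)$ and
\begin{gather}
\langle\psi_A^b(\bk,y)\psi_A^{*c}(\bk',y')\rangle
=(2\pi)^2\delta^{bc}\delta^2(\bk-\bk')K_A(y,y';\bk),\nonumber\\
K_1=\Phi_{1,\max(y,y')}(\bk),\qquad K_2=\Phi_{2,\min(y,y')}(\bk).
\label{K}
\end{gather}
Here $\Phi_{A,y}$ is the unintegrated gluon distribution (UGD), taken to be
isotropic, and $(2\pi)^2\delta^2(0)=S_\perp$. Each contraction thus carries the
rapidity of the gluon that is closer to the nucleus in question. We order the
gluons as $y_1\ge\dots\ge y_n$ and write $\Phi_{A,i}=\Phi_{A,y_i}$.

In a rainbow diagram, the sources of one nucleus are contracted within each
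gluon. Doing this for nucleus 2 turns Eq.~(\ref{spectrum}) into
\begin{equation}
\frac{a_0}{\bp^2}\int_{\bk}\Phi_{2,y}(\bp-\bk)\,
\psi_1^b(\bk,y)\psi_1^{*b}(\bk,y),
\qquad a_0=\frac{\alpha_sN_c}{\pi^4D^2}.
\label{vertex}
\end{equation}
Each gluon now has two legs, so a connected diagram is a single loop through
all $n$ gluons.

Follow the loop starting from the leg $\psi_1(\bk)$ of gluon 1. The order in
which the gluons are visited is an $n$-cycle $\sigma$. Each gluon $i\ge2$ is
entered through its starred leg, which sets $\bk_i=\bk$, or through its
unstarred leg, which sets $\bk_i=-\bk$. The cycle and these $n-1$ choices label
the connected diagrams one to one. The loop gives a factor $DS_\perp$, and the
link from $i$ to $\sigma(i)$ gives $\Phi_{1,\min(i,\sigma(i))}(\bk)$. We
therefore define
\begin{equation}
H_n(x_1,\dots,x_n)=\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^n
x_{\min(i,\sigma(i))}.
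\label{Hdef}
\end{equation}
Adding the diagrams with the two nuclei interchanged, we find for $n\ge2$
\begin{align}
C_n&=DS_\perp\Big(\prod_{i=1}^n\frac{a_0}{\bp_i^2}\Big)
\int_{\bk}({\cal N}_1+{\cal N}_2),\label{Cn}\\
{\cal N}_1&=H_n\big(\Phi_{1,1}(\bk),\dots,\Phi_{1,n}(\bk)\big)\,
\Phi_{2,1}(\bp_1-\bk)\prod_{i=2}^n\sum_\pm\Phi_{2,i}(\bp_i\pm\bk),\\
{\cal N}_2&=H_n\big(\Phi_{2,n}(\bk),\dots,\Phi_{2,1}(\bk)\big)\,
\Phi_{1,1}(\bp_1-\bk)\prod_{i=2}^n\sum_\pm\Phi_{1,i}(\bp_i\pm\bk).
\label{N2}
\end{align}

To evaluate $H_n$ we add the gluons in the order $1,2,\dots,n$, as in the
classical encoding of permutations by lattice paths \cite{FV}. Before gluon $i$
is added, the earlier gluons form some number $h$ of directed chains. Gluon $i$
contributes one factor $x_i$ for each link to a later gluon. For $i<n$ there are
three possibilities:
\begin{enumerate}
\item It starts a new chain, with weight $x_i^2$, and $h\to h+1$.
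\item It extends a chain at either end, with weight $2hx_i$, and $h$ is
unchanged.
\item It joins the end of one chain to the start of another, with weight
$h(h-1)$, and $h\to h-1$.
\end{enumerate}
If $h$ chains are represented by $z^h$, the sum of these moves is the operator
$z(\partial_z+x_i)^2$. The last gluon must close a single chain, which selects
the coefficient of $z$. Hence
\begin{equation}
H_n=\partial_z\,\big[z(\partial_z+x_{n-1})^2\big]\cdots
\big[z(\partial_z+x_1)^2\big]\,1\,\Big|_{z=0}.
\label{Hop}
\end{equation}
Equations~(\ref{Cn})--(\ref{Hop}) are our first result. For given $x_i$,
Eq.~(\ref{Hop}) takes $O(n^2)$ arithmetic operations.

\section{Five- and Six-Gluon Correlation Functions}

Equation~(\ref{Hop}) gives $H_2=x_1^2$, $H_3=2x_1^2x_2$ and
$H_4=x_1^2x_2(2x_2+4x_3)$, which agree with the explicit calculations of
Ref.~\cite{Oz14}. At the next two orders it gives
\begin{align}
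H_5={}&4x_1^2\big(2x_2x_3x_4+2x_2^2x_3+x_2x_3^2+x_2^2x_4\big),\label{H5}\\
H_6={}&4x_1^2\big(4x_2x_3x_4x_5+2x_2^2x_4x_5+2x_2x_3^2x_5+2x_2x_3x_4^2
+4x_2^2x_3x_5\nonumber\\
&\qquad+4x_2x_3^2x_4+8x_2^2x_3x_4+x_2^2x_4^2+3x_2^2x_3^2\big).
\end{align}
In place of $H_n$, Ref.~\cite{Oz17} has
$H_n^{\rm sd}=(n-3)!\,x_1^2x_2\cdots x_{n-2}\sum_{h=1}^{n-2}2h\,x_{h+1}$.
The two differ for every $n\ge5$, since $H_n^{\rm sd}$ is then divisible by
$x_3$ while $H_n$ contains the monomial $x_1^2x_2^2x_4\cdots x_{n-1}$. For
example,
\begin{equation}
H_5^{\rm sd}-H_5=4x_1^2x_2(x_3-x_2)(x_3+x_4).
\end{equation}

There is a simple check. Take $x_1=x_2=x$ and $x_3=x_4=x_5=x'$. Gluons 1 and 2
are neighbors in exactly half of the 24 cycles, so the answer must be
$12x^3x'^2+12x^4x'$. Equation~(\ref{H5}) gives this, whereas
$H_5^{\rm sd}=20x^3x'^2+4x^4x'$.

Counting diagrams cannot detect the difference, because both polynomials equal
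$(n-1)!$ when all $x_i=1$. Both therefore reproduce the known number
$2^n(n-1)!$ of connected diagrams \cite{GLM}, which is 768 for $n=5$ and 7680
for $n=6$. The counting in Ref.~\cite{Oz17} is correct, and its correlation
functions hold when the rapidity evolution of the UGDs is neglected.

\section{Cumulant Expansion at Fixed Multiplicity}

The $C_n$ are the ordinary cumulants of the spectrum over the color sources.
Their generating functional is $W[f]=\sum_n\frac1{n!}\int C_n\prod_i
f(\bp_i,y_i)$, and it defines the ensemble studied below.

We consider a bounded rapidity window in which $K_A$ is positive semidefinite,
as the covariance of a Gaussian source must be. Define the operator
$G_A(\bk)=K_A^{1/2}g_AK_A^{1/2}$ on functions of $y$, where $g_A$ is
multiplication by
\begin{equation}
g_A(\bk,y)=a_0\int\frac{d^2\bp}{\bp^2}\,f(\bp,y)
\sum_\pm\Phi_{\bar A,y}(\bp\pm\bk)
\label{g}
\end{equation}
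and $\bar A$ is the other nucleus. In Eq.~(\ref{Cn}), we symmetrize the factor
of gluon 1 under $\bk\to-\bk$, which costs a factor $1/2$. Each of the $(n-1)!$
cycles then integrates to $\tr G_A^n$. Summing over $n$ gives
\begin{equation}
W[f]=-\Tr\ln(1-G)-\int fC_1,\qquad
\Tr X\equiv\frac{DS_\perp}{2}\sum_{A=1,2}\int_{\bk}\tr X_A(\bk).
\label{W}
\end{equation}
The last term in $W$ removes the double counting of the single-gluon
diagram.\footnote{Equation~(\ref{W}) does generate a probability distribution.
For any $\alpha>0$, $\det(1-G_A)^{-\alpha}$ is the generating functional of a
squared Bessel process of dimension $2\alpha$, started at zero and read at the
times $\Phi_{A,y}/2$ \cite{PY}. Thus $e^W$ describes a shifted sum of
independent contributions from the modes $\bk$.} A determinant of this kind was
used for the multiplicity distribution in Ref.~\cite{KS}.

Let $\chi(|\bp|,y)\ge0$ be the acceptance and let $m\ge2$ be even. The classical
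multiplicity and flow vector of an event are
\begin{equation}
N=\int\chi\,dN,\qquad Q=\int\chi\,e^{im\phi_p}\,dN.
\end{equation}
For $f=\chi\,(\lambda+2t\cos m\phi_p)$, Eq.~(\ref{W}) becomes
\begin{equation}
W(\lambda,t)=\ln\big\langle e^{\lambda N+2t\,{\rm Re}\,Q}\big\rangle
=-\lambda\bar N-\Tr\ln\big(1-\lambda U-2t\cos m\phi_k\,V\big),
\label{Wlt}
\end{equation}
where $\bar N=\frac12\Tr U$ is the mean multiplicity. The operators $U\ge0$ and
$V$ are the values of $G$ for $f=\chi$ and $f=\chi\cos m(\phi_p-\phi_k)$. They
depend only on $k=|\bk|$, and they describe the yield and the anisotropy
produced by a source mode. In a narrow rapidity window they are just numbers.
We assume that they are smooth in $k$, and that $\tr U$ is integrable and
vanishes at large $k$.

The azimuthal cumulants at fixed $N$ are defined by \cite{BDO}
\begin{equation}
\ln\big\langle e^{2t\,{\rm Re}\,Q}\big\rangle_N
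=\sum_{r\ge1}\frac{(tN)^{2r}}{(r!)^2}\,c_m\{2r\},\qquad
v_m\{2r\}^{2r}=\frac{(-1)^{r+1}}{b_r}\,c_m\{2r\},
\label{cdef}
\end{equation}
where the standard constants $b_r=1,1,4,33,\ldots$ are all positive. Real flow
coefficients therefore require cumulants of alternating sign. If $N$ is not
fixed, Eq.~(\ref{Wlt}) gives $(2r-1)!\Tr V^{2r}>0$ for the $2r$th cumulant of
$Q$. This is the obstacle of Ref.~\cite{Skokov}.

We fix the multiplicity by inverting the Laplace transform:
\begin{equation}
\big\langle e^{2t\,{\rm Re}\,Q}\big\rangle_N=\frac{Z_N(t)}{Z_N(0)},\qquad
Z_N(t)=\int_{\lambda-i\infty}^{\lambda+i\infty}\frac{d\lambda'}{2\pi i}\,
e^{W(\lambda',t)-\lambda'N}.
\label{Z}
\end{equation}
Let $u_*$ be the largest eigenvalue of $U$ over all $A$ and $k$. For
$0\le\lambda<1/u_*$, define
\begin{equation}
U_\lambda=\frac{U}{1-\lambda U},\qquad
V_\lambda=(1-\lambda U)^{-1/2}\,V\,(1-\lambda U)^{-1/2}.
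\end{equation}
We choose $\lambda$ to be the saddle point at $t=0$, which is given by
\begin{equation}
N=\Tr U_\lambda-\bar N.
\label{saddle}
\end{equation}
The mean multiplicity corresponds to $\lambda=0$, and $N$ increases with
$\lambda$.

Since $W\propto S_\perp$, the integral is dominated by its saddle point when
$S_\perp\to\infty$ at fixed $N/\bar N$. The estimate is given in the Appendix.
We set $\lambda'=\lambda+\delta$ and expand the logarithm in Eq.~(\ref{Wlt}).
The linear terms vanish by Eq.~(\ref{saddle}) and by the angular integration,
which leaves
\begin{equation}
\sum_{r\ge1}\frac{(tN)^{2r}}{(r!)^2}\,c_m\{2r\}
=\stat_\delta\sum_{j\ge2}\frac1j
\Tr\big(\delta\,U_\lambda+2t\cos m\phi_k\,V_\lambda\big)^j+O(S_\perp^0).
\label{master}
\end{equation}
Here ``stat'' denotes the value at the stationary point that vanishes with $t$.
The first term is of order $S_\perp$, and the error estimate holds for each
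power of $t$. Equation~(\ref{master}) is our second result.

The averages of the second, fourth and sixth powers of $2\cos m\phi_k$ are 2, 6
and 20. The stationary point is then $\delta=-2\beta t^2+O(t^4)$, where
$\beta=\Tr U_\lambda V_\lambda^2/\Tr U_\lambda^2$, and the $O(t^4)$ correction
first contributes at order $t^8$. To leading order in $S_\perp$,
\begin{align}
N^2c_m\{2\}={}&\Tr V_\lambda^2,\\
N^4c_m\{4\}={}&6\Tr V_\lambda^4-8\beta\Tr U_\lambda V_\lambda^2,\label{c4}\\
N^6c_m\{6\}={}&120\Tr V_\lambda^6-432\beta\Tr U_\lambda V_\lambda^4\nonumber\\
&+144\beta^2\Tr\big[2U_\lambda^2V_\lambda^2+(U_\lambda V_\lambda)^2\big]
-96\beta^3\Tr U_\lambda^3.
\label{c6}
\end{align}

The negative term in Eq.~(\ref{c4}) is of the same order in $S_\perp$ and $N_c$
as the positive one. It has a simple origin. Events with more gluons have a
wider distribution of $Q$, and mixing distributions of different widths raises
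the fourth cumulant. Fixing $N$ removes this contribution. At this order,
$c_m\{4\}$ is negative precisely when
\begin{equation}
{\cal R}\equiv\frac{(\Tr U_\lambda V_\lambda^2)^2}
{\Tr U_\lambda^2\;\Tr V_\lambda^4}>\frac34.
\label{R}
\end{equation}

\section{Flow Coefficients at High Multiplicity}

High multiplicity corresponds to small $\epsilon=1-\lambda u_*$, where the modes
with the largest yield dominate. If the UGDs vanish at $k=0$, as the
bell-shaped UGDs of saturation models do, then $U(0)=0$ and these modes lie on
a ring $k=k_*>0$.

We assume the generic situation. The value $u_*$ is reached on one ring, or on
two equivalent rings $A=1,2$ in a symmetric collision. We denote the number of
rings by $n_R$. The top eigenvalue $u(k)$ is simple there, with normalized
eigenvector $e$, and
\begin{equation}
u(k)=u_*\big[1-b(k-k_*)^2+\dots\big],\quad b>0,\qquad
v_*\equiv\frac{\langle e|V(k_*)|e\rangle}{u_*}\ne0.
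\label{ring}
\end{equation}

Near the ring, $(1-\lambda U)^{-1}$ is the projector on the top eigenvector
divided by $1-\lambda u(k)$, plus a bounded operator. Away from the ring it is
bounded. The leading term of each trace thus follows from
\begin{equation}
\int\frac{dk}{[\epsilon+b(k-k_*)^2]^j}
=\frac{\pi}{\sqrt b}\,w_j\,\epsilon^{1/2-j},\qquad
w_j=\frac{(2j-3)!!}{2^{j-1}(j-1)!}.
\label{w}
\end{equation}
We define
\begin{equation}
B=\frac{n_RDS_\perp k_*}{4\sqrt b},\qquad M=\frac{B^2u_*}{N}.
\label{M}
\end{equation}
Equation~(\ref{saddle}) gives $N\simeq Bu_*/\sqrt\epsilon$, so every
$N\ge\bar N$ is reached and $M\simeq B\sqrt\epsilon$. Up to a constant, $M$ is
the number of source modes within the width of the ring. For a product of $l$
factors $V_\lambda$ and $j-l$ factors $U_\lambda$, in any order,
\begin{equation}
\Tr(\cdots)=M\,w_j\,v_*^l\,(N/M)^j\,[1+o(1)]\qquad(\epsilon\to0).
\label{words}
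\end{equation}
Since $w_2=\frac12$, $w_3=\frac38$ and $w_4=\frac5{16}$, we find
${\cal R}\to9/10$, and $c_m\{4\}$ is negative.

We now extend this to all orders. Each Taylor coefficient of
Eq.~(\ref{master}) is a polynomial in finitely many traces, divided by a power
of $\Tr U_\lambda^2$. We may therefore insert Eq.~(\ref{words}) order by order.
We use $\sum_{j\ge2}w_jx^j/j=2-x-2\sqrt{1-x}$, and set $\zeta=1-\delta N/M$ and
$\tau=2tv_*N/M$. The right-hand side of Eq.~(\ref{master}) becomes
$M[1+F(1,\tau)]$, where
\begin{equation}
F(\eta,\tau)=\stat_\zeta\big[\eta\zeta+Y(\zeta,\tau)\big],\qquad
Y=-2\int_0^{2\pi}\frac{d\theta}{2\pi}\sqrt{\zeta-\tau\cos\theta}.
\end{equation}

The auxiliary variable $\eta$ lets us write a closed equation for $F$. An
integration by parts in $\theta$ shows that $Y$ obeys the wave equation
$Y_{\tau\tau}+Y_\tau/\tau=Y_{\zeta\zeta}$, where subscripts denote derivatives.
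Differentiating the stationarity condition gives
\begin{equation}
F_\tau=Y_\tau,\quad F_{\eta\eta}=-\frac1{Y_{\zeta\zeta}},\quad
F_{\eta\tau}=-\frac{Y_{\zeta\tau}}{Y_{\zeta\zeta}},\quad
F_{\tau\tau}=Y_{\tau\tau}-\frac{Y_{\zeta\tau}^2}{Y_{\zeta\zeta}}.
\end{equation}
The wave equation therefore turns into
\begin{equation}
F_{\eta\tau}^2-F_{\eta\eta}\Big(F_{\tau\tau}+\frac{F_\tau}{\tau}\Big)=1.
\label{MA}
\end{equation}

Rescaling $\zeta$ shows that $F(\eta,\tau)=\eta^{-1}F(1,\eta^2\tau)$. Hence
$F=-\eta^{-1}+\sum_{r\ge1}F_r\,\eta^{4r-1}\tau^{2r}$. At order $\tau^0$,
Eq.~(\ref{MA}) gives $F_1=1/8$. At order $\tau^{2r-2}$ with $r\ge2$, it gives
\begin{equation}
2r^2F_r=\sum_{i+j=r}\big[i^2(4j-1)(4j-2)-ij(4i-1)(4j-1)\big]F_iF_j,
\end{equation}
where $i,j\ge1$. After symmetrization in $i$ and $j$, the bracket equals
$r^2-(2r+3)ij$. In terms of $\gamma_r=(-1)^{r+1}4^rF_r$, we obtain
\begin{gather}
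c_m\{2r\}=(-1)^{r+1}(r!)^2\,\gamma_r\,\frac{v_*^{2r}}{M^{2r-1}}\,[1+o(1)],
\label{main}\\
\gamma_1=\frac12,\qquad
\gamma_r=\frac1{2r^2}\sum_{i+j=r}\big[(2r+3)ij-r^2\big]\gamma_i\gamma_j.
\label{rec}
\end{gather}
The limit $S_\perp\to\infty$ is taken first here, followed by
$N/\bar N\to\infty$.

Because $ij\ge r-1$, every bracket in Eq.~(\ref{rec}) is at least
$r^2+r-3>0$. By induction, all $\gamma_r$ are positive. This is the main result
of the paper: \emph{under condition (\ref{ring}), for every $r$ there is a value
of $N/\bar N$ above which the rainbow diagrams give a real, nonzero
$v_m\{2r\}$ at large $S_\perp$.}

The recursion gives $\gamma_2=3/32$, $\gamma_3=3/64$ and $\gamma_4=267/8192$,
so that
\begin{equation}
v_m\{2\}^2\simeq\frac{v_*^2}{2M},\quad
v_m\{4\}^4\simeq\frac{3v_*^4}{8M^3},\quad
v_m\{6\}^6\simeq\frac{27v_*^6}{64M^5},\quad
v_m\{8\}^8\simeq\frac{801v_*^8}{1408M^7}.
\label{values}
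\end{equation}
Substituting Eq.~(\ref{words}) directly into Eqs.~(\ref{c4}) and (\ref{c6})
gives the same values. The UGDs, the acceptance, $N_c$ and $S_\perp$ all cancel
in the ratios
\begin{equation}
\frac{v_m\{6\}^6\,v_m\{2\}^2}{v_m\{4\}^8}\to\frac32,\qquad
\frac{v_m\{8\}^8\,v_m\{2\}^4}{v_m\{4\}^{12}}\to\frac{89}{33}.
\label{ratios}
\end{equation}
For the power distribution of eccentricities, Table~I of Ref.~\cite{YO} gives
$3/2$ and $90/33$ in the limit of many sources. In these limits the glasma and
hydrodynamic predictions have the same six-particle ratio, and their
eight-particle ratios differ by one part in ninety.

\section{Sign Change of the Four-Gluon Cumulant}

Consider $m=2$ and a symmetric collision in a narrow rapidity window. Take the
McLerran--Venugopalan form with an infrared cutoff,
$\Phi\propto k^2/(k^2+Q_s^2)^2$, and accept gluons with $P\le|\bp|\le2P$, where
$P\gg Q_s$. We set $Q_s=1$ and $L=\ln P$. Up to a common constant, $U=\Phi X_0$
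and $V=\Phi X_2$, with
\begin{equation}
X_j(k)=\int_{P\le|\bp|\le2P}\frac{d^2\bp}{\bp^2}\,
\Phi(\bp-\bk)\cos j(\phi_p-\phi_k).
\end{equation}

For $k\le P/2$, the functions $P^2X_j$ converge smoothly in $k/P$ to their
values for $\Phi=1/k^2$. In this region $X_0$ is of order $P^{-2}$, and
$X_2=O(k^2/P^4)$. For $k\ge P/2$ we have $|X_2|\le X_0=O(L/P^2)$, and for
$k\ge4P$ we have $X_0=O(k^{-2})$. For $5P/4\le k\le7P/4$, the neighborhood of
$\bp=\bk$ gives $X_2=2\pi L/k^2+O(P^{-2})$. Up to constants independent of $P$,
it follows that
\begin{equation}
\max|V|\lesssim\frac L{P^4},\qquad\int_{\bk}U\lesssim\frac L{P^2},\qquad
\int_{\bk}U^2\gtrsim\frac1{P^4},\qquad\int_{\bk}V^4\gtrsim\frac{L^4}{P^{14}}.
\end{equation}
Thus ${\cal R}=O(L^2/P^2)$ at $\lambda=0$, and $c_2\{4\}$ is positive at the
mean multiplicity.

The same estimates show that $P^2U$ converges to a multiple of $\Phi$,
uniformly in $k$ and with its derivatives at bounded $k$. Hence $U$ has a single
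nondegenerate global maximum at $k_*\simeq Q_s$. Expanding $1/(\bp-\bk)^2$ in
$k/p$ gives $v_*\simeq5Q_s^2/(8P^2)\ne0$. Condition (\ref{ring}) holds, so
$c_2\{4\}$ is negative at high multiplicity. For sufficiently large $P/Q_s$,
therefore, \emph{$c_2\{4\}$ changes from positive to negative as the
multiplicity grows}.

The ring is essential. Suppose instead that, in a narrow window, $U$ has a
nondegenerate global maximum only at $k=0$. Since $V=O(k^2)$ there, $V_\lambda$
stays bounded. Then $\Tr U_\lambda V_\lambda^2=O(|\ln\epsilon|)$, while
$\Tr U_\lambda^2\sim1/\epsilon$ and $\Tr V_\lambda^4\ge\Tr V^4$. In that case
${\cal R}\to0$, and $c_2\{4\}$ is positive at high multiplicity.

\section{Crossover to Equal Flow Coefficients}

Equation~(\ref{main}) applies for $M\gg1$, but $M$ decreases as $N$ grows. We
now take $S_\perp\to\infty$ at fixed $M$, that is, with $N\propto S_\perp^2$.

In Eq.~(\ref{Z}), put $\lambda'=(1-\zeta/B^2)/u_*$ with ${\rm Re}\,\zeta=1$. As
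shown in the Appendix, the weight $e^{W(\lambda',0)-\lambda'N}$ becomes
proportional to $e^{\zeta/M-2\sqrt\zeta}$. To obtain $\langle|Q/N|^{2r}\rangle_N$,
we insert under the integral the expansion of this moment in cumulants. It is a
sum over the partitions $\Pi$ of $r$ factors $Q$ and $r$ factors $Q^*$. The
angular integration requires each block to contain equally many of each. A block
of size $j$ contributes
\begin{equation}
(j-1)!\,\Tr\big[(1-\lambda'U)^{-1}V/N\big]^j
\ \to\ \frac{(2j-3)!!}{2^{j-1}}\,(v_*M)^j\,\zeta^{1/2-j}.
\label{block}
\end{equation}
A partition with $|\Pi|$ blocks thus brings a factor $\zeta^{-\nu/2}$, with
$\nu=4r-|\Pi|$.

We write $\zeta^{-\nu/2}=\int_0^\infty dx\,x^{\nu-1}e^{-x\sqrt\zeta}/\Gamma(\nu)$.
The inverse Laplace transform of $e^{-a\sqrt\zeta}$ at $1/M$ is proportional to
$a\,e^{-Ma^2/4}$. The normalized integral of $\zeta^{-\nu/2}$ is therefore
\begin{equation}
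\int_0^\infty dx\,\frac{x^{\nu-1}}{\Gamma(\nu)}\Big(1+\frac x2\Big)
e^{-M(x+x^2/4)}=\frac1M\Big(\frac2\ell\Big)^{\nu-1}h_{\nu-1},
\end{equation}
where we integrated by parts and defined
\begin{equation}
\ell=\sqrt{2M},\qquad
h_\nu=\int_0^\infty ds\,\frac{s^{\nu-1}}{\Gamma(\nu)}\,e^{-\ell s-s^2/2}>0.
\end{equation}
Collecting the factors, we find all the moments of the flow vector:
\begin{equation}
\big\langle|Q/N|^{2r}\big\rangle_N\to v_*^{2r}m_{2r},\qquad
m_{2r}=\sum_\Pi\ell^{|\Pi|-1}\,h_{4r-|\Pi|-1}\prod_{\rm blocks}(2j-3)!!.
\label{moments}
\end{equation}
The summand coincides with Pitman's partition probability for Brownian
excursion lengths conditioned on the local time \cite{Pitman}.

To find the signs of the cumulants we use two identities,
\begin{equation}
\ell h_\nu=h_{\nu-1}-\nu h_{\nu+1},\qquad
h_2h_\nu=\sum_{i\ge0}(i+1)\frac{(\nu+i-1)!}{(\nu-1)!}\,h_{\nu+2+2i}.
\label{ids}
\end{equation}
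The first is an integration by parts. For the second, call the two integration
variables $x$ and $s-x$, expand $e^{x(s-x)}$, and integrate over $x$. The first
identity gives
\begin{align}
m_2&=h_2,\qquad m_4=15h_6+2\ell h_5=2h_4+5h_6,\nonumber\\
m_6&=945h_{10}+135\ell h_9+6\ell^2h_8=6h_6+45h_8+162h_{10}.
\end{align}
The second gives $h_2^2=h_4+4h_6+18h_8+\cdots$, with only positive terms. Hence
\begin{equation}
c_m\{4\}/v_*^4=m_4-2m_2^2\le-3h_6<0.
\label{c4M}
\end{equation}

For the sixth cumulant we have
\begin{equation}
c_m\{6\}/v_*^6=m_6+h_2(12h_2^2-9m_4)\ge m_6+h_2(-6h_4+3h_6+216h_8).
\end{equation}
By Eq.~(\ref{ids}), the coefficient of $h_{6+2j}$ in the last product is
\begin{equation}
(j+3)!\Big[-(j+1)+\frac{j(j+4)}{40}+\frac3{70}\max(j-1,0)\,(j+4)(j+5)\Big].
\end{equation}
This equals $-6$, $-45$ and $-108$ for $j=0,1,2$. It is positive for $j\ge3$,
where the last term in the bracket is at least $\frac{12}5(j-1)>j+1$. Therefore
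\begin{equation}
c_m\{6\}/v_*^6\ge54h_{10}>0.
\label{c6M}
\end{equation}
Thus $v_m\{4\}$ and $v_m\{6\}$ are real for every $M>0$.

For large $M$ we have $h_\nu\simeq\ell^{-\nu}$, and the terms dropped in
Eqs.~(\ref{c4M}) and (\ref{c6M}) are subleading. The two cumulants become
$-3v_*^4/(8M^3)$ and $27v_*^6/(16M^5)$, which confirms Eq.~(\ref{values})
without the recursion. For $M\to0$ only the partition with one block survives,
and $h_{4r-2}\to1/(4r-3)!!$. All $m_{2r}$ then tend to 1, so that
\begin{equation}
v_m\{2\},\ v_m\{4\},\ v_m\{6\},\ \ldots\ \to\ |v_*|.
\end{equation}
The event then has the anisotropy of a single randomly oriented source mode.
This is an explicit instance of the link between equal flow coefficients and
condensation suggested by Dumitru, Lappi and McLerran \cite{DLM}.

\section{Conclusion}

We obtained the rainbow correlation function for any number of gluons, corrected
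its rapidity dependence for $n\ge5$, and projected the sum of all orders on a
fixed multiplicity. When the largest yield comes from a ring of source modes,
the high-multiplicity cumulants alternate in sign at every order and obey the
relations (\ref{ratios}). Real flow coefficients, a sign change of $c_2\{4\}$
and an approach to equal flow coefficients can thus all arise from isotropic
Gaussian sources without rescattering.

These are statements about the rainbow approximation with a uniform density.
We have not included the non-rainbow diagrams, Poisson fluctuations around the
classical multiplicity, or fragmentation. The momentum $\bk$ was treated as
continuous, which for a finite system is questionable at small $M$. The density
profile also matters. If it had a smooth maximum in the transverse plane and
were treated locally, the integral in Eq.~(\ref{w}) would be three dimensional
and would give ${\cal R}\to1/2$, below the threshold (\ref{R}). A comparison
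with data requires these effects to be assessed.

\section*{Appendix: Estimates for the multiplicity projection}

For $\lambda'=\lambda+is$ with $0\le\lambda<1/u_*$, Eq.~(\ref{Wlt}) gives
\begin{equation}
\big|e^{W(\lambda',0)-W(\lambda,0)}\big|
=\exp\Big[-\frac12\Tr\ln\big(1+s^2U_\lambda^2\big)\Big].
\label{modulus}
\end{equation}
The norm of $(1-\lambda'U)^{-1}$ is at most $1/[1-\lambda u(k)]$. The trace norm
of $V$ is at most $\tr U$, because $|\cos m\phi|\le1$.

\emph{Fixed $N/\bar N$.} For complex $|t|\le t_0$ with $t_0$ small, these norm
bounds give $|W(\lambda',t)-W(\lambda',0)|\le CS_\perp|t|$, uniformly in $s$.
The right-hand side of Eq.~(\ref{modulus}) is at most $(1+s^2)^{-cS_\perp}$.
Here $C$ and $c$ are positive and independent of $S_\perp$. Fix a small $s_0$
and then take $t_0$ small enough. The region $|s|>s_0$ contributes an
exponentially small fraction of $Z_N(t)$.

Near $s=0$, the function $(W-\lambda'N)/S_\perp$ is analytic and independent of
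$S_\perp$. Its second derivative in $\lambda'$ at $s=t=0$ is
$\Tr U_\lambda^2/S_\perp>0$. It therefore has a unique nearby saddle point,
analytic in $t$. Moving the contour through this point gives
\begin{equation}
Z_N(t)=\frac{e^{W-\lambda'N}}{\sqrt{2\pi\,\partial_{\lambda'}^2W}}
\bigg|_{\rm saddle}\big[1+O(1/S_\perp)\big],
\end{equation}
uniformly for $|t|\le t_0$. The prefactor contributes a bounded analytic
function to $\ln[Z_N(t)/Z_N(0)]$. Cauchy's inequality bounds each of its Taylor
coefficients, which proves Eq.~(\ref{master}).

\emph{Fixed $M$.} Put $k-k_*=x/(B\sqrt b)$. For the top eigenvalue near the
ring, $\Tr$ becomes $\int dx/\pi$, and $B^2[1-\lambda'u(k)]\to\zeta+x^2$. The
dependence of $W$ on $\zeta$ through all other modes, and through the term
$\lambda'\bar N$, is $O(S_\perp/B^2)$ and vanishes in the limit. Hence
\begin{equation}
W(\lambda',0)-W(\lambda',0)\big|_{\zeta=1}\to
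-\int\frac{dx}{\pi}\ln\frac{\zeta+x^2}{1+x^2}=2-2\sqrt\zeta,
\end{equation}
while $e^{-\lambda'N}\propto e^{\zeta/M}$ exactly. The same substitution gives
Eq.~(\ref{block}).

It remains to justify taking the limit under the $\zeta$ integral. By the norm
bounds, the left-hand side of Eq.~(\ref{block}) is
$O(S_\perp B^{2j-1}/N^j)=O(1)$, uniformly in ${\rm Im}\,\zeta$. The modes with
$|x|\le4$ have a total weight that tends to $8/\pi>2$. These modes alone bound
Eq.~(\ref{modulus}) by $[1+c\,({\rm Im}\,\zeta)^2]^{-1}$ for large $S_\perp$.
Dominated convergence then applies to both the numerator and the denominator.

\end{document}
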